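\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ldim}{\lambda\text{-}\mathrm{dim}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Direct products and the $\lambda$-dimension of arithmetic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Couchot's theorem that the $\lambda$-dimension of a commutative arithmetic ring is at most $3$, and at most $2$ in the reduced case. The theorem is deduced from the injectivity of a map of tensor products, which is checked at each maximal ideal, so that no patching is needed. The same method covers self fp-injective arithmetic rings. An elementary example shows that the bound $3$ is attained.
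\end{abstract}
\maketitle

\section{Introduction, definitions and preliminaries}
\label{S:pre}

Rings are commutative and have an identity element. A \emph{valuation ring} is a ring, possibly with zero divisors, in which of any two elements one divides the other. A ring $R$ is \emph{arithmetic} when $R_M$ is a valuation ring for each maximal ideal $M$.

A \emph{finite $n$-presentation} of an $R$-module $E$ is an exact sequence
\begin{equation}
\label{Eq:pres}
F_n\xrightarrow{u_n}F_{n-1}\rightarrow\cdots\rightarrow F_1\xrightarrow{u_1}F_0\rightarrow E\rightarrow 0
\end{equation}
in which each $F_i$ is free of finite rank. The supremum of the integers $n$ for which one exists is denoted by $\lambda_R(E)$, with the value $-1$ if there is none. Following Vasconcelos \cite[Chapter 8]{Vas}, $\ldim(R)\leq n$ means that $\lambda_R(E)=\infty$ whenever $\lambda_R(E)\geq n$.

Couchot proved in \cite[Theorem 2.1]{Cou} that $\ldim(R)\leq 3$ if $R$ is arithmetic, and that $\ldim(R)\leq 2$ if $R$ is also reduced. The obstacle is that finite generation cannot be tested over the rings $R_M$. His proof therefore decomposes $E_M$ into cyclic modules and extends the decomposition to a ring $R_t$ with $t\notin M$. It then shrinks the open set $D(t)$ twice to make two successive annihilators principal, compares the resulting resolution with the given one, and patches generators by quasi-compactness. His later extension to fqf-rings \cite[Theorem 4.7]{Cou2} reuses this argument, and we know of no other earlier proof.

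In Section~\ref{S:dim} the theorem is obtained from a condition which \emph{can} be tested over the rings $R_M$. The rings $R_t$, the shrinking, the comparison of resolutions and the patching then all disappear. The one tool kept from \cite{Cou} is the diagonal reduction of a matrix over a valuation ring. The section ends with an example of $\lambda$-dimension $3$ and with the self fp-injective case.

Let $P$ be an $R$-module. We call a submodule $N$ of $F$ \emph{$P$-pure} if the map $N\otimes P\rightarrow F\otimes P$ is injective. Since injectivity is a local property, this holds if and only if $N_M$ is $P_M$-pure in $F_M$ for each maximal ideal $M$. When $F$ is free of finite rank and $I$ is a set, we identify $F\otimes R^I$ with $F^I$ by the natural isomorphism $f\otimes p\mapsto (p(i)f)_{i\in I}$.

The first proposition is the classical product criterion of Chase \cite{Cha} and Lenzing \cite[Satz 1 and Satz 2]{Len}. It has been applied to the $\lambda$-dimension of other rings, for instance in \cite{Ben} and \cite{PaDu}. We include its proof.

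\begin{proposition}
\label{P:prod}
Let $R$ be any ring and $w:G\rightarrow F$ a homomorphism of free modules of finite rank. If $\im w$ is $R^I$-pure in $F$ for every set $I$, then $K=\ker w$ is finitely generated.
\end{proposition}

\textbf{Proof.}
Take $I=K$. The element $x=(k)_{k\in K}$ of $G^K=G\otimes R^K$ has image $0$ in $F\otimes R^K$, hence also in $\im w\otimes R^K$. By right exactness of the tensor product, $x=\sum_{j=1}^s k_j\otimes p_j$ with $k_j\in K$ and $p_j\in R^K$. The coordinate of index $k$ gives $k=\sum_j p_j(k)k_j$, so $k_1,\dots,k_s$ generate $K$.
\qed

\bigskip
Over a valuation ring every matrix is equivalent to a diagonal one (see \cite{Kap} and \cite{War}). Indeed, some entry divides all the others, so we can use it to clear its row and its column and continue by induction. Thus, for a homomorphism $v$ of free modules of finite rank, there are bases $(e_i)$ and $(f_j)$ and nonzero elements $b_1,\dots,b_r$ such that
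\begin{equation}
\label{Eq:diag}
v(e_i)=b_if_i\quad\text{for } i\leq r,\qquad v(e_i)=0\quad\text{for } i>r.
\end{equation}
Then $\ker v=\bigoplus_{i\leq r}(0:b_i)e_i\oplus\bigoplus_{i>r}Re_i$, and so
\begin{equation}
\label{Eq:pure}
\ker v\text{ is $P$-pure}\iff\text{each ideal $(0:b_i)$ is $P$-pure in $R$.}
\end{equation}

\begin{proposition}
\label{P:key}
Let $R$ be an arithmetic ring, $P$ an $R$-module, and
$F\xrightarrow{v}F'\xrightarrow{u}F''$ homomorphisms of free modules of finite rank with $uv=0$. If
\[F\otimes P\rightarrow F'\otimes P\rightarrow F''\otimes P\]
is exact, then $\ker v$ is $P$-pure in $F$.
\end{proposition}

\textbf{Proof.}
The hypotheses are preserved by localization and the conclusion is local. So we may suppose that $R$ is a valuation ring and that $v$ has the form \eqref{Eq:diag}. Fix $i\leq r$, put $b=b_i$ and $f=f_i$, and let $z=\sum_j c_j\otimes p_j\in(0:b)\otimes P$ have image $0$ in $P$. By \eqref{Eq:pure} it is enough to show that $z=0$.

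Since $bu(f)=uv(e_i)=0$, the coordinates of $u(f)$ in a basis of $F''$ belong to $(0:b)$. Together with the $c_j$ they generate a principal ideal $Rc\subseteq(0:b)$. Then $u(f)\in cF''$, and $z=c\otimes p$ for some $p\in P$ with $cp=0$. It follows that $u(f)\otimes p=0$. By exactness $f\otimes p$ lies in the image of $v\otimes 1$, which means that $p=bq$ for some $q\in P$. Hence $z=bc\otimes q=0$.
\qed

\section{The $\lambda$-dimension}
\label{S:dim}

\begin{theorem}[{Couchot \cite[Theorem 2.1]{Cou}}]
\label{T:main}
For an arithmetic ring $R$ the following hold.
\begin{enumerate}
\item $\ldim(R)\leq 3$.
\item $\ldim(R)\leq 2$ if $R$ is reduced.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
Consider a finite $n$-presentation \eqref{Eq:pres}, with $n\geq 3$ in the first case and $n\geq 2$ in the second. It suffices to prove that $\ker u_n$ is finitely generated, for the presentation can then be lengthened by one term, and so indefinitely. By Proposition~\ref{P:prod} we need only check that $\im u_n=\ker u_{n-1}$ is $P$-pure in $F_{n-1}$ when $P=R^I$.
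\begin{enumerate}
\item The sequence $F_{n-1}\rightarrow F_{n-2}\rightarrow F_{n-3}$ is exact. Its tensor product with $P$ is a product of copies of it, so is exact too. Now apply Proposition~\ref{P:key}.
\item After localizing, $R$ is a reduced valuation ring. It is a domain, because $ab=0$ and $b\in Ra$ imply $b^2=0$. So, for $v=u_{n-1}$, all the ideals $(0:b_i)$ in \eqref{Eq:pure} are zero.
\qed
\end{enumerate}

\begin{remark}
Proposition~\ref{P:key} shows that, over an arithmetic ring, $\mathrm{Tor}_1^R(E,P)=0$ implies $\mathrm{Tor}_3^R(E,P)=0$ for any module $P$, provided that $\lambda_R(E)\geq 2$. It plays the part of the observation in \cite{Cou} that $(0:a)=Rb$ and $(0:b)=Rc$ force $(0:c)=Rb$. Allowing an arbitrary $P$ is what permits localization, since $(R^I)_M$ and $(R_M)^I$ differ in general.
\end{remark}

Both bounds are known to be sharp: see \cite[Example 2.2]{Cou} for the first, and \cite[Example 1.3b]{Vas} or \cite[Example 2.3]{Cou} for the second. The ring of \cite[Example 2.2]{Cou} is even a \emph{Kaplansky ring}, that is, every matrix over it is equivalent to a diagonal one. Such a ring is arithmetic, since its finitely generated ideals are principal. The next example combines the almost constant functions of \cite{Cou} with the trivial extension of \cite[Example 4.6]{Cou2}. It can be checked without the theory of adequate rings or of almost Dedekind domains.

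\begin{example}
\label{E:three}
Let $S$ be the ring of eventually constant sequences $s=(s_k)_{k\geq 0}$ of integers, and write $s_\infty$ for the eventual value of $s$. Let $R=S\oplus\mathbb{Q}/\mathbb{Z}$, with multiplication
\[(s,x)(t,y)=(st,\ s_\infty y+t_\infty x).\]
Then $R$ is a Kaplansky ring and $\ldim(R)=3$.
\end{example}

\textbf{Proof.}
Let $T=\mathbb{Z}\oplus J$ be the trivial extension of $\mathbb{Z}$ by $J=\mathbb{Q}/\mathbb{Z}$, so that $J^2=0$. The pairs $(s,x)$ with $s$ constant from index $k$ on form a subring isomorphic to $\mathbb{Z}^k\times T$, and $R$ is the increasing union of these subrings. As $\mathbb{Z}$ is a Kaplansky ring, it is enough to diagonalize a matrix over $T$. Row and column operations over $\mathbb{Z}$ put all its entries in $J$, except for the first $r$ diagonal ones, which have nonzero integer part. Since $J$ is a divisible group and $J^2=0$, we can clear the rows and columns of these $r$ entries by operations with coefficients in $J$, without changing any other entry. The entries of the remaining block generate a cyclic subgroup $\mathbb{Z}x$ of $J$. This block is therefore $x$ times an integer matrix, which we diagonalize over $\mathbb{Z}$.

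Now let $b=(0,\frac12+\mathbb{Z})$. Then
\[(0:2)=\{0,b\}=Rb,\qquad (0:b)=\{(s,x)\mid s_\infty\text{ is even}\}.\]
Given finitely many elements of $(0:b)$, there is an index $k$ at which all their sequences are even. The ideal they generate does not contain $(\delta_k,0)\in(0:b)$, where $\delta_k$ is the characteristic function of $\{k\}$. So $(0:b)$ is not finitely generated. Schanuel's lemma, applied to the exact sequence
\[0\rightarrow(0:b)\rightarrow R\xrightarrow{b}R\xrightarrow{2}R\rightarrow R/2R\rightarrow 0,\]
gives $\lambda_R(R/2R)=2$. Hence $\ldim(R)>2$, and Theorem~\ref{T:main} gives $\ldim(R)=3$.
\qed

\bigskip
A ring $R$ is \emph{self fp-injective} if $\mathrm{Ext}^1_R(-,R)$ vanishes on finitely presented modules. For these rings the bound improves by transposition.

\begin{theorem}[{Couchot \cite[Theorem 2.4]{Cou}}]
\label{T:inj}
Every self fp-injective arithmetic ring $R$ satisfies $\ldim(R)\leq 2$.
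\end{theorem}

\textbf{Proof.}
Consider \eqref{Eq:pres} with $n\geq 2$, and put $v=u_{n-1}$ and $P=R^I$. As in Theorem~\ref{T:main}, we have to show that $\ker v$ is $P$-pure. Since $\mathrm{Ext}^1_R(\mathrm{coker}\,v,R)=0$, the dual sequence
\[F_{n-2}^*\xrightarrow{v^*}F_{n-1}^*\xrightarrow{u_n^*}F_n^*\]
is exact, and so is its tensor product with $P$. By Proposition~\ref{P:key}, $\ker v^*$ is $P$-pure. Over each $R_M$, a diagonal form of $v$ gives, in the dual bases, a diagonal form of $v^*$ with the same elements $b_i$. By \eqref{Eq:pure}, $\ker v$ is $P$-pure as well.
\qed

\end{document}
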